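\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Mod}{\operatorname{Mod}}

\title{Rational Blowdowns from Fibrations on $S^1\times B^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Endo, Mark and Van Horn-Morris showed that the rational blowdowns of
Fintushel--Stern and Park, and those in the families $\cW$ and $\cN$ of
Stipsicz--Szab\'o--Wahl, can be carried out by monodromy substitution. We give a
short proof. One identity in a planar mapping class group, whose Lefschetz
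fibration is $S^1\times B^3$, produces all of the relations: the linear ones on
multiplying by a single twist, and the others on multiplying two copies. The same
splitting identifies the rational balls with the standard ones, with a
computation in first homology taking the place of Kirby calculus.
\end{abstract}

\maketitle

\section{Introduction}

A rational blowdown removes a plumbing of spheres from a smooth 4-manifold and
glues in a rational homology ball with the same oriented boundary. Endo, Mark and
Van Horn-Morris \cite{EMV} found that, for three infinite families of plumbings,
this surgery can be done by rewriting the monodromy of a Lefschetz fibration. The
purpose of this note is to deduce their theorem from a single identity, without
diagrams.

Recall that a Lefschetz fibration $X$ is described by its global monodromy, a
word $w$ in right-handed Dehn twists on the fiber with one letter for each
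critical point. We write $X=X(w)$. If two such words $w_1,w_2$ define the same
mapping class, the passage from $X(w_1\cdot w')$ to $X(w_2\cdot w')$ is a
\emph{monodromy substitution}. It alters the fibration only over a disk
containing the critical values of $w_1$.

\medskip\noindent
{\bf Example:} The lantern relation trades four twists for three. By a theorem of
Endo and Gurtas \cite{EG}, this substitution rationally blows down a sphere of
square $-4$.

\begin{theorem}[\cite{EMV}]\label{main}
For each graph $G$ in $\cL$, $\cW$ or $\cN$ there are a planar surface $S$ and
words $w_1,w_2$ in right-handed Dehn twists, equal in $\Mod(S,\partial S)$, for
which the following holds. If the fiber of a Lefschetz fibration
$X=X(w_1\cdot w')$ contains $S$, then $X$ contains the plumbing defined by $G$,
and $X(w_2\cdot w')$ is diffeomorphic to the rational blowdown of $X$ along it.

The ball glued in is the standard one: it is $B_{p,q}$ for the linear graph
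$C_{p,q}$, and the ball of Stipsicz--Szab\'o--Wahl for a graph in $\cW$ or $\cN$.
\end{theorem}

To describe the graphs we list the negatives of their weights, writing $2^{[j]}$
for a string of $j$ twos. The family $\cL$ \cite{FS,Park} consists of the chains
$C_{p,q}$ given by the continued fractions $p^2/(pq-1)=[b_1,\dots,b_l]$, where
$p>q>0$ are coprime. All of them arise from $[4]$ by the moves
\begin{equation}\label{moves}
[b_1,\dots,b_l]\ \longmapsto\ [b_1+1,b_2,\dots,b_l,2]
\quad\text{or}\quad [2,b_1,\dots,b_{l-1},b_l+1];
\end{equation}
see \cite[Proposition 4.1]{SSW}. The families $\cW$ and $\cN$ of \cite{SSW}
consist of three-legged stars $\Gamma_{p,q,r}$ and $\Delta_{p,q,r}$ respectively,
with $p,q,r\ge0$. Reading each leg outward from the center, they are
\[
\begin{array}{lcl}
 & \text{center} & \text{legs}\\[2pt]
\Gamma_{p,q,r} & 4 & (2^{[q]},p+3),\quad (2^{[r]},q+3),\quad (2^{[p]},r+3)\\[2pt]
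\Delta_{p,q,r},\ p\ge1 & 3 &
 (p+2),\quad (2^{[r]},q+4),\quad (2^{[q]},3,2^{[p-1]},r+3)\\[2pt]
\Delta_{0,q,r} & 3 & (2),\quad (2^{[r]},q+4),\quad (2^{[q]},r+4).
\end{array}
\]

The proof in \cite{EMV} builds each family of relations by its own sequence of
hole splittings, with a commutation condition to check at each stage. It then
recognizes the 4-manifolds by Kirby calculus. Our approach is to allow one
left-handed twist. Certain products of twists about disjoint curves, with one
exponent negative, factor into right-handed twists whose Lefschetz fibration is
just $S^1\times B^3$. For $\cL$ we cancel the left-handed twist directly. For
$\cW$ and $\cN$ we multiply two such products, each of which cancels the
left-handed twist of the other. The resulting ball is a union of two copies of
$S^1\times B^3$. A pencil of lines cuts the ball of \cite{SSW} into two such
copies as well, and three winding numbers suffice to match the pieces.

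We end with some remarks on earlier work. The words $w_1$ below are those of
\cite{EMV}, and our inductive step is an application of the lantern relation, as
is theirs. The dictionary between disjoint twists and plumbings is developed in
general by Gay and Mark \cite{GM}. Closest to our method is the work of Bhupal
and Ozbagci \cite{BO}, who fiber the fillings of lens spaces by stabilizing the
annulus open book of $S^1\times S^2$ and then adding twists. Like Lisca
\cite{Lisca}, they use the extension of diffeomorphisms over $S^1\times B^3$.
Fibering an affine surface by thrice-punctured spheres is a classical device
\cite{MS}. What we add is the single identity covering all three families, and
the splitting in two that identifies the balls.

One can also reach such relations from the smoothings of \cite{SSW}, through
Wendl's theorem \cite{Wendl} or through picture deformations \cite{dJvS,PS}. We
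use neither holomorphic curve theory nor deformation theory. Substitutions for
further graphs, which we do not treat, are given by Choi \cite{Choi}.

\medskip\noindent
{\bf Organization:} Section \ref{relsec} derives the relations. Section
\ref{subsec} shows that they give rational blowdowns, which is the theorem as
stated in \cite{EMV}. Section \ref{ballsec} recalls the standard balls and proves
the last sentence of Theorem \ref{main}.

\section{Monodromy relations}\label{relsec}

One letter will denote both a curve and the right-handed twist about it, and the
name of a hole also denotes the curve parallel to it. A \emph{multitwist} is a
product of powers of twists about disjoint curves; its factors commute. For a
word $w$ on a surface $F$, let $W(F,w)$ be the associated Lefschetz fibration over
the disk. It is built from $F\times D^2$ by attaching 2-handles along the curves
of $w$, placed in successive pages, with framing one less than the page framing.
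Its boundary is the open book with page $F$ and monodromy $w$ \cite[\S8.2]{GS}.

We use the lantern relation in the following form. Suppose $a,b,c,d$ bound a
four-holed sphere, in which $x$ separates $a,b$ from $c,d$. Then
\[
abcd=xyz,
\]
where $y$ separates $a,c$ from $b,d$, the curve $z$ separates $b,c$ from $a,d$,
and $y$ meets $z$ in two points. The labels may be assigned in any order, since
every permutation of the boundary circles is induced by an orientation-preserving
diffeomorphism.

Let $F$ be a disk with holes, with outer boundary $d$, and let $H$ be the product
of the twists about the holes. A \emph{peeling} of $F$ is a sequence of pairs of
disjoint curves $(u_0,v_0),\dots,(u_N,v_N)$ of the following kind. The curves
$u_0,v_0,d$ bound a pair of pants. At step $i$ one curve of the pair, called
$\kappa_i$, is \emph{kept}. The other is replaced by a curve inside it enclosing
all but one of its holes, and we say that this hole is \emph{dropped}. At the end,
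$u_N$ and $v_N$ each enclose one hole. Thus $F$ has $N+2$ holes. To a peeling we
attach the multitwist
\[
\mu=d\,u_0^{-1}v_0^{-1}\,\kappa_1\cdots\kappa_N\,H .
\]

\begin{keylemma}\label{key}
In $\Mod(F,\partial F)$ the multitwist $\mu$ equals a word
$\omega=e_1\cdots e_{N+1}$ in right-handed twists with
$W(F,\omega)\cong S^1\times B^3$. For $i\le N$ the curve $e_i$ encloses the hole
dropped at step $i$ and the holes inside $\kappa_i$. The curve $e_{N+1}$ encloses
the two holes that remain.
\end{keylemma}

\begin{proof}
If $N=0$ then $H=u_0v_0$, so $\mu=d$, and we take $\omega=d$. An arc from a hole
to the outer boundary is the cocore of a 1-handle of $F$ over which $d$ runs once.
Cancelling the corresponding handles of $W(F,\omega)$ leaves the product of an
annulus and a disk, which is $S^1\times B^3$.

Let $N\ge1$. By symmetry we may suppose that the first step keeps $v_0$ and drops
a hole $h$ from $u_0$. The four-holed sphere bounded by $h,u_1,v_0,d$ gives
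\[
h\,u_1v_0\,d=u_0\,e_1\,d',
\]
where $e_1$ surrounds $h$ and $v_0$, and $d'$ surrounds $u_1$ and $v_0$. The
remaining steps form a peeling of the subsurface $F'$ inside $d'$. Call its
multitwist $\mu'$, and write $H=hH'$. Since $\kappa_1=v_0=v_1$,
\[
\mu=u_0^{-1}\,(h\,u_1v_0\,d)\,u_1^{-1}v_1^{-1}\kappa_2\cdots\kappa_NH'
   =e_1\,d'\,u_1^{-1}v_1^{-1}\kappa_2\cdots\kappa_NH'=e_1\mu' .
\]
By induction $\mu'$ equals a word $\omega'$ on $F'$, and we put
$\omega=e_1\omega'$. Some arc from $h$ to $d$ misses $F'$ and crosses $e_1$ once.
So $F$ is $F'$ with a 1-handle added, the 2-handle along $e_1$ cancels it, and
$W(F,\omega)\cong W(F',\omega')$.
\end{proof}

Now let $w_1$ be a product of right-handed twists about disjoint curves on a
planar surface $S$, including at least one parallel to each boundary circle. Cut
$S$ along these curves, using parallel copies for repeated factors, and discard
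the collars of $\partial S$. The \emph{graph of $w_1$} has a vertex of weight $-j$
for each remaining piece with $j$ boundary circles, and an edge for each curve
between two such pieces. For each $G$ we want a relation $w_1=w_2$ in which
\begin{enumerate}
\item $w_1$ is a word of this kind, with graph $G$;
\item $w_2$ is a product of $b_1(S)$ right-handed twists.
\end{enumerate}

\subsection{Relations for the families $\cW$ and $\cN$}\label{WNrel}

For $m,n\ge1$ let $F_{m,n}$ be a disk with outer boundary $d$ and holes
$a_1,\dots,a_m$, $b_1,\dots,b_n$ and $\gamma$. Choose disjoint curves $\alpha$
enclosing the $a_i$, $\beta$ enclosing the $b_j$, and $\xi$ enclosing $\alpha$ and
$\gamma$. Start from the pair $(\beta,\xi)$. First drop all the $a_i$, keeping
$\beta$ each time. Then drop all but one of the $b_j$, keeping $\gamma$. The Key
Lemma gives a word $\omega_{m,n}$ of length $m+n$ with
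\begin{equation}\label{half}
\omega_{m,n}=\xi^{-1}\beta^{m-1}\gamma^{n}\;a_1\cdots a_m\,b_1\cdots b_n\,d .
\end{equation}

Let $P$ be the pair of pants bounded by $\alpha,\gamma,\xi$. Across $\alpha$ from
$P$ lies a disk with $m$ holes. Across $\xi$ lies a disk with the $n+1$ holes
$b_1,\dots,b_n,d$. In particular $F_{1,k}$ is a pair of pants, with boundary
$\alpha',\gamma',\xi'$ say, to which a disk with $k+1$ holes $c_1,\dots,c_{k+1}$
has been glued along $\xi'$. In this notation \eqref{half} reads
\begin{equation}\label{half2}
\omega_{1,k}=(\xi')^{-1}\,\alpha'\,(\gamma')^{k}\;c_1\cdots c_{k+1}.
\end{equation}

Form $S$ by gluing a disk with $k+1$ holes to $F_{m,n}$ along $\gamma$. The union
of this disk with $P$ is a copy of $F_{1,k}$, and we may identify it as such in
two ways:
\begin{equation}\label{match}
(\alpha',\gamma',\xi')=(\xi,\alpha,\gamma)\ \text{ for }\cW,\qquad
(\alpha',\gamma',\xi')=(\alpha,\xi,\gamma)\ \text{ for }\cN .
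\end{equation}
Write $\delta$ for the product of all the boundary twists of $S$.

\begin{proposition}\label{WNprop}
In the two cases of \eqref{match} we have, respectively,
\[
\alpha^{k}\beta^{m-1}\gamma^{n-1}\delta=\omega_{m,n}\,\omega_{1,k},
\qquad
\alpha\,\xi^{k-1}\beta^{m-1}\gamma^{n-1}\delta=\omega_{m,n}\,\omega_{1,k}.
\]
The first relation satisfies (1) and (2) for $\Gamma_{p,q,r}$ when
$(m,n,k)=(p+2,r+2,q+1)$. The second satisfies them for $\Delta_{p,q,r}$ when
$(m,n,k)=(p+1,r+2,q+2)$.
\end{proposition}

\begin{proof}
The relations are the product of \eqref{half} and \eqref{half2}. Their right sides
have $m+n+k+1=b_1(S)$ letters. It remains to read off the graphs. Note that $j+1$
parallel curves bound $j$ annuli, which contribute $2^{[j]}$.

The first word is $\alpha^{q+1}\beta^{p+1}\gamma^{r+1}\delta$. Its central piece
is bounded by $\alpha,\beta,\gamma,d$. Beyond $\alpha$, $\gamma$ and $\beta$ lie
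$p+2$, $q+2$ and $r+2$ holes. So the legs are $(2^{[q]},p+3)$, $(2^{[r]},q+3)$ and
$(2^{[p]},r+3)$.

The second word is $\alpha\,\xi^{q+1}\beta^{p}\gamma^{r+1}\delta$, with central
piece $P$. Beyond $\alpha$ and $\gamma$ lie $p+1$ and $q+3$ holes, which give the
legs $(p+2)$ and $(2^{[r]},q+4)$. Suppose $p\ge1$. Beyond $\xi$ we find $q$
annuli, the pair of pants bounded by $\xi,d,\beta$, another $p-1$ annuli, and a
disk with $r+2$ holes. This is the leg $(2^{[q]},3,2^{[p-1]},r+3)$. If $p=0$ then
$\beta$ is absent, and the leg is $(2^{[q]},r+4)$.
\end{proof}

\subsection{Relations for linear plumbings}\label{Lrel}

Take a peeling of a surface $S$ with $N\ge1$ and $\kappa_1=v_0$. Multiplying the
identity of the Key Lemma by $u_0$ gives
\begin{equation}\label{linrel}
d\,\kappa_2\cdots\kappa_N\,H=\omega\,u_0 .
\end{equation}

\begin{proposition}\label{Lprop}
For each $C_{p,q}$ there is a peeling for which \eqref{linrel} satisfies (1) and
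(2).
\end{proposition}

\begin{proof}
The right side has $N+2=b_1(S)$ letters. Each $\kappa_i$ separates the hole $u_N$
from the hole $v_N$. So the graph of the left side is a chain, whose ends are the
pieces next to these two holes. For $N=1$ it is $[4]$.

Lengthen the peeling by turning the hole inside $u_N$ into two holes and dropping
one of them, keeping $v_N$. On the left of \eqref{linrel}, the factor $u_N$ of $H$
is replaced by twists about the two new holes, and one more copy of $v_N$ appears.
Thus the piece at one end of the chain gains a boundary circle, and an annulus is
added at the other end. This is one of the moves \eqref{moves}. Exchanging the
roles of $u_N$ and $v_N$ gives the other.
\end{proof}

For instance, if $v_0$ encloses a single hole then \eqref{linrel} is the daisy
relation of \cite{EMV}, and its graph is $C_{N+1,1}$.

\section{Plumbings and rational balls}\label{subsec}

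Together with Propositions \ref{WNprop} and \ref{Lprop}, the next statement proves
the first paragraph of Theorem \ref{main}.

\begin{proposition}\label{substitution}
Suppose $w_1=w_2$ satisfies (1) and (2). Then $W(S,w_1)$ is the plumbing defined
by $G$, and $W(S,w_2)$ is a rational ball. If the fiber of $X(w_1\cdot w')$
contains $S$, the substitution replaces an embedded copy of $W(S,w_1)$ by
$W(S,w_2)$.
\end{proposition}

\begin{proof}
The curves of $w_1$ are disjoint, so we may put all the critical points of
$W(S,w_1)$ in one fiber. The total space is then a regular neighborhood of that
fiber, which is $S$ with each curve collapsed to a point. Its components are a
sphere for each vertex of $G$ and a disk for each boundary circle of $S$, meeting
transversely. The disks merely prolong normal fibers of the spheres, so the total
space is a plumbing of the spheres along the edges of $G$. A sphere $C$ that meets
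the other components in $j$ points is disjoint from a nearby fiber. Hence
$C\cdot C+j=0$, and the weights are those of $G$.

Regard a class in $H_2(W(S,w_1))$ as a function on the pieces of $S$ that vanishes
on the collars. Its self-intersection is minus the sum of the squares of its jumps
across the curves. So the intersection form is negative definite, and the boundary
$Y$ is a rational homology sphere. The manifold $W(S,w_2)$ also has boundary $Y$,
and it has no handles of index above $2$. Thus $H_1(Y)$ surjects onto its first
homology, and it has $b_1=b_3=b_4=0$. By (2) its Euler characteristic is $1$, so
$b_2=0$ as well.

Finally, push $S$ into the interior of the fiber $\Sigma$ of $X(w_1\cdot w')$.
Over a disk $D^2$ containing just the critical values of $w_1$, the fibration is
the union of $W(S,w_1)$ and $\overline{\Sigma\setminus S}\times D^2$. An isotopy
from $w_1$ to $w_2$ rel $\partial S$ identifies $\partial W(S,w_1)$ with
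$\partial W(S,w_2)$, preserving fibers and fixing $\partial S\times D^2$. If we
exchange the two manifolds using this identification, we obtain the Lefschetz
fibration $X(w_2\cdot w')$.
\end{proof}

\section{Identifying the rational balls}\label{ballsec}

We need two standard facts. The first is that every diffeomorphism of
$S^1\times S^2$ extends over $S^1\times B^3$ \cite{LP}.

The second concerns the \emph{exterior} of a normal crossing divisor $D$ in a
smooth projective surface $Z$, meaning the complement of an open regular
neighborhood of $D$. The exterior is unchanged if we blow up a point of $D$ and
pass to the total transform. An isomorphism of varieties
$Z\setminus D\cong Z'\setminus D'$ extends to the compact surfaces after such
blowups on both sides \cite[Chapter II]{Beauville}. So up to diffeomorphism the
exterior depends only on the variety $Z\setminus D$.

We also record an observation about open books.

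\begin{lemma}\label{solid}
Let the monodromy of an open book be a multitwist, and let $R$ be a disk with
holes in the page, cut off by a curve disjoint from the twisting curves. Suppose
the twisting in $R$ consists of arbitrary powers of twists about nested curves
enclosing one chosen hole, and a single twist about each other hole. Then the
mapping torus of $R$, together with the neighborhoods of the binding at its holes,
is a solid torus.
\end{lemma}

\begin{proof}
Away from the twisting curves, the mapping torus is fibered by the circles
$\{\mathrm{pt}\}\times S^1$. At a hole with a single twist, the meridian of the
binding has intersection number $\pm1$ with these circles. So the circle fibration
extends over that component of the binding. The regions cut out by the nested
curves thereby become circle bundles over annuli. They stack up to form a collar
on the solid torus at the chosen hole.
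\end{proof}

\subsection{Graphs in the families $\cW$ and $\cN$}

A \emph{tower of length $j$} at a point of a curve $C$, \emph{along} $C$, is a
sequence of $j$ blowups. The first is at the given point. Each later one is where
the newest exceptional curve meets the proper transform of $C$.

The balls of \cite[Example 8.4]{SSW}, as recalled in \cite[\S3]{EMV}, come from
four general lines in $\CP^2$. Take $L_1$ to be the line at infinity, and let
$L_2=\{x=0\}$, $L_3=\{x+y=1\}$ and $L_4=\{y=0\}$. With $m,n,k$ as in Proposition
\ref{WNprop}, build three towers:
\begin{itemize}
\item one of length $n$ at $L_2\cap L_4$, along $L_4$;
\item one of length $k+1$ at $L_3\cap L_4$, along $L_3$;
\item one along $L_2$, of length $m$ at $L_2\cap L_3$ for $\cW$, and of length
$m+1$ at $L_2\cap L_1$ for $\cN$.
\end{itemize}
Let $D_G$ be the total transform of the four lines, with the last exceptional curve
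of each tower left out. This is the plumbing dual to $G$, and the standard ball
$B_G$ is its exterior.

We shall cut $B_G$ and $W(S,w_2)$ into pieces of the following sort. Orient the
boundary circles $\alpha,\gamma,\xi$ of the pair of pants $P$ as the boundaries of
the three missing disks, and let $\theta$ be the circle
$\{\mathrm{pt}\}\times S^1$ in $P\times S^1$. A \emph{half of type $(m,n)$} is an
oriented manifold $V\cong S^1\times B^3$ with an oriented embedding
$P\times S^1\subset\partial V$, such that the rest of $\partial V$ consists of
three solid tori and, under some isomorphism $H_1(V)\cong\Z$,
\begin{equation}\label{type}
\gamma\mapsto1,\qquad \alpha\mapsto mn,\qquad \theta\mapsto-n .
\end{equation}

\begin{lemma}\label{rigid}
Any two halves of type $(m,n)$ are related by an orientation-preserving
diffeomorphism that is the identity on $P\times S^1$.
\end{lemma}

\begin{proof}
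The values \eqref{type} determine the map $H_1(P\times S^1)\to\Z$. It is nonzero
on each boundary torus, because it is nonzero on $\theta$. Its kernel on that torus
is therefore a single slope, which must be the meridian of the solid torus attached
there. So the identity of $P\times S^1$ extends to a diffeomorphism of the
boundaries, and this extends over $S^1\times B^3$.
\end{proof}

In $\CP^1\times\CP^1$, with coordinates $(x,y)$, build a tower of length $n$ at
$(0,0)$ along $\{y=0\}$, and one of length $m$ at $(0,1)$ along $\{x=0\}$. Let $D$
be the total transform of $\{x=0,\infty\}\cup\{y=0,1,\infty\}$, with the last
exceptional curve of each tower left out. Let $V_{m,n}$ be the exterior of $D$,
chosen to lie over the disk $|x|\le1$. Over the circle $|x|=1$ it is
$P\times S^1$, where $\alpha,\gamma,\xi$ encircle $y=1,0,\infty$ respectively.

\begin{lemma}\label{halves}
Both $W(F_{m,n},\omega_{m,n})$ and $V_{m,n}$ are halves of type $(m,n)$.
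\end{lemma}

\begin{proof}
The first manifold is $S^1\times B^3$ by the Key Lemma. Represent its monodromy
\eqref{half} by twists supported outside $P$. Then $P$ sweeps out a copy of
$P\times S^1$ in the boundary. Lemma \ref{solid} applies to each of the three
complementary regions, with chosen holes $a_1$, $\gamma$ and $b_1$.

The first homology is generated by the counterclockwise loops about the holes. By
the Key Lemma, the vanishing cycles impose the relations $a_i+\beta=0$ and
$b_j+\gamma=0$. So $\gamma$ is a generator, $\beta=-n\gamma$, and
$\alpha=mn\gamma$. A point on the boundary circle $\gamma$ sweeps out a meridian
of the binding, which is null-homologous. Moving the point into $P$ across the $n$
right-handed twists gives $\theta=-n\gamma$. To check this sign, use the local
model $x=zw$ with the hole on the side where $z$ is small. In the coordinates
$(\arg z,\arg w)$, the circle next to the hole is $(1,0)$, the loop about the hole
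is $(1,-1)$, and the circle beyond the twist is their difference $(0,1)$.

Now consider $V_{m,n}$. Deleting the fiber $x=\infty$ from $D$ leaves three
disjoint chains of spheres, each beginning with one of the sections
$y=0,1,\infty$. So the rest of $\partial V_{m,n}$ consists of three solid tori.
The functions
\[
s=\frac{x}{(1-y)^m},\qquad t=\frac{y\,(1-y)^{mn}}{x^n}
\]
identify the complement of $D$ with $\C\times\C^*$. Indeed, the inverse is
$x=s(1-ts^n)^m$, $y=ts^n$. These formulas match the set $s\ne0$, $ts^n\ne1$ with
the set $x\neq0,\infty$, $y\ne0,1,\infty$. Off $D$, the last curves of the two
towers have local coordinates $(x,\,y/x^n)$ and $(1-y,\,x/(1-y)^m)$, and they
correspond to $\{s=0\}$ and $\{ts^n=1\}$.

Hence $V_{m,n}$ is diffeomorphic to the exterior of
$\{s=\infty\}\cup\{t=0,\infty\}$ in $\CP^1\times\CP^1$, which is
$S^1\times B^3$. The isomorphism $H_1\cong\Z$ is the winding number of $t$, and
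the formula for $t$ gives \eqref{type}.
\end{proof}

\begin{proposition}
For $G$ in $\cW$ or $\cN$, the ball $W(S,\omega_{m,n}\omega_{1,k})$ is
orientation-preservingly diffeomorphic to $B_G$.
\end{proposition}

\begin{proof}
We show that each manifold consists of a half of type $(m,n)$ and a half of type
$(1,k)$, glued along a thickened fiber $P\times I$ by the matching \eqref{match}.
This suffices by Lemma \ref{rigid}, since an orientation-preserving diffeomorphism
of $P$ is determined up to isotopy by its action on the set of boundary circles.

Cut the base of the Lefschetz fibration along an arc $I$ into two disks, one for
each subword. Over these disks lie $W(F_{m,n},\omega_{m,n})$ and
$W(F_{1,k},\omega_{1,k})$, which meet in $P\times I$. What is left consists of
products $R\times D^2$, where $R$ is a part of $S$ cut off by a boundary circle $c$
of $P$. Each is attached along $(R\times I)\cup(c\times D^2)$. It is therefore an
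external collar, and does not affect the diffeomorphism type.

Turn to $B_G$. In the case $\cW$, blow up $L_1\cap L_2$ once, which does not change
the exterior. In both cases let $T$ be the first exceptional curve over
$L_1\cap L_2$. Then $x$ is a ruling, with $L_1$ as its fiber at infinity and with
$T,L_3,L_4$ as sections. All the other blowups lie over $x=0$ and $x=1$. So $B_G$
is the union along $P\times I$ of its parts over two disks, one containing $0$ and
the other containing $1$.

Near $x=0$ the three sections are disjoint, so a fiberwise change of coordinate
makes them constant. The remaining blowups there are exactly those defining
$V_{m,n}$. The circles $(\alpha,\gamma,\xi)$ surround $(L_3,L_4,T)$ for $\cW$, and
$(T,L_4,L_3)$ for $\cN$.

Near $x=1$, the first blowup at $L_3\cap L_4$ separates these two sections and
creates a curve $E$. The proper transform of the line $x=1$ is then a $(-1)$-curve
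that meets $T$ and is not in $D_G$. Contracting it gives a product with fiber $E$
and three disjoint sections. So this $(-1)$-curve is a tower of length $1$ at
$E\cap T$, and the other $k$ blowups form a tower at $E\cap L_3$ along $L_3$. This
part of $B_G$ is therefore $V_{1,k}$, with $(\alpha',\gamma',\xi')$ surrounding
$(T,L_3,L_4)$. Comparing the two lists gives \eqref{match}.
\end{proof}

\subsection{Linear plumbings}

We take $B_{p,q}$ in its usual form (see \cite{LM}). It is $S^1\times B^3$ with a
2-handle attached along a curve on the standard Heegaard torus of
$S^1\times S^2$, with framing one less than the torus framing. The curve winds $p$
times around $S^1$ and $q$ times in the meridian direction. This manifold depends
only on $p$ and on $\pm q$ modulo $p$, and its boundary is $L(p^2,pq-1)$.

\begin{proposition}
If the left side of \eqref{linrel} has graph $C_{p,q}$, then $W(S,\omega u_0)$ is
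orientation-preservingly diffeomorphic to $B_{p,q}$.
\end{proposition}

\begin{proof}
The manifold is $W(S,\omega)\cong S^1\times B^3$ with one more 2-handle, attached
along $u_0$. The monodromy of $\partial W(S,\omega)$ is the multitwist $\mu$. Lemma
\ref{solid} applies to both sides of $u_0$, with chosen holes $u_N$ and $v_N$; on
the outer side we regard $d$ as a hole. So $u_0$ sweeps out a Heegaard torus of
$S^1\times S^2$. The meridians of the two solid tori must agree, so this splitting
is diffeomorphic to the standard one, by a map that extends over $S^1\times B^3$.
The page meets the torus transversely along $u_0$, so the page framing is the torus
framing.

Thus $W(S,\omega u_0)$ is some $B_{p',q'}$, and its boundary is that of
$C_{p,q}$. The classification of oriented lens spaces gives $p'=p$ and
$pq'-1\equiv(pq-1)^{\pm1}\equiv\pm pq-1\pmod{p^2}$. Hence $q'\equiv\pm q\pmod p$.
\end{proof}

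This completes the proof of Theorem \ref{main}.

\end{document}
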